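# Universality laws for Gaussian mixtures in wide and deep neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $x_1,\dots,x_n\in\mathbb R^d$ be drawn from a mixture whose components are arbitrary Lipschitz images of Gaussian vectors. Consider a neural network of fixed depth and width $k$, with smooth activations and weights of bounded operator norm, all of whose layers are trained on $n\gtrsim dk$ samples. We prove a Gaussian mixture equivalence for every width $k=o(d)$, with no central limit assumption and no convexity. One can round each first layer $W$ to one of $e^{o(dk)}$ deterministic matrices $M$, replace $Wx$ by $Mx+(W-M)g$ with $g$ drawn from the moment-matched Gaussian mixture, and match the class means of the later layers. This preserves the test error, the optimal training error and the free energy, for all regularizers and priors. For delocalized weights one can take $M=0$. The range $k=o(d)$ is sharp. At extensive width, where two moments no longer suffice, we prove a four moment theorem for two-layer networks.

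## 1 Introduction

Most exact results on high-dimensional learning assume Gaussian or Gaussian mixture inputs, and rely on universality to say something about other data. Building on Hu and Lu (2023) and Montanari and Saeed (2022), Dandi et al. (2023) proved that a general mixture can be replaced by a Gaussian mixture with the same class means and covariances. Their main example is data produced by a conditional generative network.

That theorem has two restrictions. The predictor sees the input only through a *fixed* number of linear projections, and those projections are *assumed* to satisfy a central limit theorem (CLT). It leaves open whether Gaussian mixtures describe what a large, fully trained network learns from such data.

A growing width changes the problem. Small errors on individual neurons accumulate, and a wide network can detect non-Gaussian structure that is absent from every low-dimensional projection. This paper determines up to which width the Gaussian mixture description survives. The **main contributions** are these.

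- For every mixture of Lipschitz generators, every depth and every width $k=o(d)$, learning is equivalent to learning in a *conditional* Gaussian mixture model (Theorem 1). This covers sample sizes $n\asymp dk$ from linear in $d$ up to $o(d^2)$.
- The plain Gaussian mixture suffices on an explicit convex set of first layers, which contains a random matrix with high probability (Theorem 3).
- Both results match the class means of the hidden layers by adjusting the biases. For two-layer networks with $k=o(d/\log d)$, no adjustment is needed (Theorem 4).
- The equivalence fails when $k$ is proportional to $d$, even for data that satisfy the one-dimensional CLT in all directions (Theorem 5). In that regime, delocalized two-layer networks on inputs with independent coordinates depend on only four moments (Theorem 6).

**Related work —** Gaussian equivalence for a fixed number of projections was developed by Goldt et al. (2022), Hu and Lu (2023), Montanari and Saeed (2022) and Dandi et al. (2023). Seddik et al. (2020) treated Gram matrices of generated data. Mai and Liao (2025), Yaakoubi et al. (2026) and Zhang et al. (2026) study convex problems with one projection, in which the score is a non-Gaussian projection on one deterministic vector plus Gaussian noise. Zhang et al. prove this under a Poincaré inequality. Our decomposition $Mx+(W-M)g$ has the same form, but without convexity one needs a family of centers. Conditional Gaussian models also appear in Dandi et al. (2024) and Wen et al. (2025), for a read-out trained on given features. At extensive width, Maillard et al. (2024) study quadratic networks with Gaussian inputs. Koehler and Sohn (2026) prove fourth moment universality for ellipsoid fitting, the closest precedent for Theorem 6. We know of no earlier universality theorem in the input distribution for risk minimization over all layers of a deep network of diverging width.

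Several of our tools are borrowed. The Stein kernel is that of Chatterjee (2009) and Nourdin and Peccati (2012); see Mikulincer (2020) for Lipschitz maps. The construction of the centers uses an energy increment, as in Frieze and Kannan (1999), and is close in spirit to the low-complexity decompositions of Eldan (2018). The passage to training errors follows the free energy approach of Korada and Montanari (2011) and Montanari and Saeed (2022).

## 2 Setting and motivation

The classes $c_1,\dots,c_n$ are i.i.d. in a finite set $\mathcal C$, and the inputs are
$$x_i=\Psi_{c_i}(z_i),\qquad z_i\sim\mathcal N(0,I_q)\ \text{independent}.\tag{1}$$
The latent dimension $q$ is arbitrary. Let $\mu_c,\Sigma_c$ be the mean and covariance of $\Psi_c(z)$. Given the classes, let $g_i\sim\mathcal N(\mu_{c_i},\Sigma_{c_i})$ be independent of everything else.

A network with parameters $\theta=(W_l,b_l)_{l\le L}$ computes
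$$h^1=Wx+b_1,\qquad h^{l+1}=W_{l+1}\sigma(h^l)+b_{l+1}.\tag{2}$$
Here $W=W_1\in\mathbb R^{k\times d}$, the hidden widths are at most $k$, and the output $h^L$ has fixed dimension. With independent i.i.d. noise $\varepsilon_i$, the training and test errors are
$$\widehat{\mathcal R}_n(\theta)=\frac1n\sum_{i=1}^n\ell_{c_i}\big(h^L(x_i),\varepsilon_i\big),\qquad \mathcal R(\theta)=\mathbb E\,\widehat{\mathcal R}_n(\theta).$$
We consider two tasks.

1. *Minimization* of $\widehat{\mathcal R}_n+r$. The regularizer $r$ is any deterministic function with values in $(-\infty,\infty]$ that is bounded below and not identically infinite.
2. *Sampling* from the Gibbs measure with an arbitrary prior $\pi$. Its free energy is
$$F_{\beta,\pi}=-\frac1{\beta n}\log\int e^{-\beta n\widehat{\mathcal R}_n(\theta)}\,d\pi(\theta).$$

**Applications of interest —** Model (1) includes conditional GANs with Lipschitz generators, trained or not, as well as hidden manifold models and deep random features. Classification corresponds to a loss that depends on $c$. A teacher network is included as a block of (2) whose parameters are frozen by $r$ or $\pi$. We also use the *product model*
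$$x=\mu_c+A_c\xi,\qquad \xi_i=\psi_{c,i}(z_i)\quad(i\le q),\tag{3}$$
in which $z_i$ now denotes a coordinate of $z$, the functions $\psi_{c,i}$ are centered and $1$-Lipschitz, and $A_c$ has bounded operator norm.

**Universality —** A *center map* is a Borel map $W\mapsto M(W)$ with finitely many values. Its level sets are called *cells*. It defines the *conditional Gaussian mixture model*
$$\tilde h^1=Mx+(W-M)g+b_1,\qquad \tilde h^{l+1}=W_{l+1}\sigma(\tilde h^l)+\tilde b_{l+1,c},\qquad M=M(W).\tag{4}$$
The deterministic biases $\tilde b_{l,c}$ are chosen, layer by layer, so that $\mathbb E[\tilde h^l\mid c]=\mathbb E[h^l\mid c]$.

On each cell, $\tilde h^1=Wg+M(x-g)+b_1$. The trainable matrix therefore acts only on Gaussian mixture data, and the true data enter through a frozen offset. The choice $M\equiv0$ gives the plain Gaussian mixture.

The biases are adjusted because an error $\delta$ in the means of $k$ neurons can move the next layer by $\delta\sqrt k$. With a single class, the adjustment is a change of variables. It disappears if the network is parametrized by its mean pre-activations instead of its biases.

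**Definition.** Two models built on the same classes $c_i$ are *equivalent on a set $\mathcal S$* of parameters if, with primes denoting the second model:

- **(a)** $\sup_{\theta\in\mathcal S}|\mathcal R(\theta)-\mathcal R'(\theta)|\to0$;
- **(b)** $\sup_r\mathbb E\,\big|\inf_{\mathcal S}(\widehat{\mathcal R}_n+r)-\inf_{\mathcal S}(\widehat{\mathcal R}'_n+r)\big|\to0$, the supremum being over regularizers on $\mathcal S$;
- **(c)** $\sup_\pi\mathbb E\,|F_{\beta,\pi}-F'_{\beta,\pi}|\to0$ for each $\beta>0$, the supremum being over Borel probability measures on $\mathcal S$.

## 3 Main results

Limits are taken as $d\to\infty$. The depth, the output dimension, the set $\mathcal C$ and a constant $R\ge3$ are fixed. Everything else may depend on $d$.

**Assumption 1 (Data).** Each $\Psi_c$ is $R$-Lipschitz, and $|\mu_c|\le d^R$. In model (3), $\|A_c\|\le R$.

**Assumption 2 (Network).** The activation, which may differ between neurons, is $C^3$, with $|\sigma(0)|$ and its first three derivatives bounded by $R$. The parameter set $\Theta$ is given by $\|W_l\|\le R$ in operator norm and $|b_l|\le d^R$.

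**Assumption 3 (Loss).** Each $\ell_c$ is $R$-Lipschitz, and the noise has sub-Gaussian norm at most $R$.

**Assumption 4 (Scaling).** $k\le Rd$ and $n\ge dk/R$.

Assumption 2 allows read-out weights of size $k^{-1/2}$, so the network cannot in general be reduced to a bounded number of neurons by subsampling. The main case of Assumption 4 is $n\asymp dk$, a bounded number of samples per parameter. Write $\mathcal B=\{W\in\mathbb R^{k\times d}:\|W\|\le R\}$.

### 3.1 Universality for arbitrary generators

**Theorem 1 (Conditional Gaussian mixture equivalence).** *Suppose that Assumptions 1–4 hold and $k=o(d)$. There is a center map $M:\mathcal B\to\mathcal B$, depending only on the generators, $k$ and $R$, that takes at most*
$$\exp\big(C\,dk\,(k/d)^{1/4}\big)=e^{o(n)}$$
*values, satisfies*
$$\max_c\sup_{W\in\mathcal B}\big\|(W-M(W))\,\Sigma_c\,M(W)^\top\big\|\to0,\tag{5}$$
*and makes (2) and (4) equivalent on all of $\Theta$.*

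Condition (5) ensures that $h^1$ and $\tilde h^1$ have asymptotically the same class covariances. The content of the theorem lies in the number of centers. A net of $\mathcal B$ at any small fixed accuracy has $e^{\Omega(dk)}$ elements, so the centers carry a vanishing fraction of the information in $W$. If some rows of $W$ are frozen, as for a teacher, $M$ can be chosen to agree with $W$ on them, and the labels are then unchanged.

Since $r$ is arbitrary, the theorem also controls the minimizers.

**Corollary 2 (Test error of minimizers).** *Take two equivalent models, a regularizer, numbers $e_d$, and $\epsilon,\delta>0$. Suppose that, with probability tending to one, every $\delta$-minimizer of $\widehat{\mathcal R}'_n+r$ satisfies $|\mathcal R'-e_d|\le\epsilon$. Then, with probability tending to one, every $\delta/2$-minimizer of $\widehat{\mathcal R}_n+r$ satisfies $|\mathcal R-e_d|\le2\epsilon$.*

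*Proof.* Apply (b) to $r$, and to $r$ made infinite on $\{|\mathcal R'-e_d|\le\epsilon\}$. With high probability, the $\delta/2$-minimizers of the first model then lie in this set. (This is immediate if the modified $r$ is identically infinite.) Conclude with (a). ∎

**Proof sketch —** The complete proof of Theorem 1 is in Appendices A.3–A.6. It has three parts.

1. We measure non-Gaussianity by a seminorm $N$ on $k\times d$ matrices, built from the gradient of a Stein kernel. A random matrix has $N\lesssim(k/d)^{1/4}$, whatever the generator. By the dual Sudakov inequality, $e^{o(dk)}$ small $N$-balls then cover $\mathcal B$.
2. When $N(W-M)$ is small, we interpolate between $Wx$ and $Mx+(W-M)g$. The effect on a neuron can be of order $\sqrt k$ times a small number. We show that this large part is deterministic, so the biases absorb it. What remains is small uniformly in the width.
3. Chaining reduces each problem to $e^{O(n)}$ parameters. We then exchange samples one at a time within each cell. Concentration at speed $n$ handles all cells at once.

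### 3.2 The plain Gaussian mixture

Let $G$ be a $k\times d$ matrix of independent standard Gaussians.

**Theorem 3 (Delocalized weights).** *Under Assumptions 1–4, models (2) and (4) are equivalent on $\mathcal S\subseteq\Theta$ with $M\equiv0$ in each of the following cases.*

1. *$\sup_{\mathcal S}N(W)\to0$, where $N$ is the seminorm (10). It satisfies $\mathbb E\,N(G/\sqrt d)\le C(k/d)^{1/4}$.*
2. *The data follow (3), and the largest Euclidean norm of a column of $WA_c$ tends to zero, uniformly over $\mathcal S$ and $c$.*

No delocalization is required of the deeper layers.

**Theorem 4 (Two layers, original biases).** *Let $L=2$, and let Assumptions 1–4 hold.*

1. *Suppose $k\log d=o(d)$. Then (2) is equivalent on $\Theta$ to (4) with $\tilde b=b$, for a center map with $e^{o(dk)}$ values satisfying (5). There is also a seminorm $N'$, with $\mathbb E\,N'(G/\sqrt d)\to0$, such that one can take $M\equiv0$ and $\tilde b=b$ on any $\mathcal S$ with $\sup_{\mathcal S}N'(W)\to0$.*
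2. *Under (3), one can take $M\equiv0$ and $\tilde b=b$ on any $\mathcal S$ on which the entries of $WA_c$ are uniformly $o(k^{-1/2})$.*

With $M\equiv0$, this compares one and the same network on generated data and on the moment-matched Gaussian mixture. It is the conclusion of Dandi et al. (2023), with $k=O(1)$ replaced by $k=o(d/\log d)$.

### 3.3 Extensive width

**Theorem 5 (Sharpness).** *Let $k/d\to\kappa\in(0,1)$, $L=2$, $\sigma=\cos$ and $\ell(h,\varepsilon)=|h|$. There is a single $2$-Lipschitz generator, whose one-dimensional projections are asymptotically Gaussian uniformly over unit directions, for which no center map with $e^{o(dk)}$ values satisfying (5) makes (2) and (4) equivalent on $\Theta$.*

The example is essentially the uniform measure on a sphere. The same computation shows that the one-dimensional CLT does not imply plain universality for *any* diverging width $k\le d$ (Appendix A.8). A stronger condition, such as that of Theorem 3, is therefore needed.

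**Theorem 6 (Four moments).** *Let $L=2$, let Assumptions 1–4 hold, and let the first six derivatives of $\sigma$ be bounded by $R$. Consider two product models (3) with the same $\mu_c$ and $A_c$, whose corresponding coordinates $\xi_i$ have the same first four moments. Suppose that in the first model, uniformly over $\mathcal S$ and $c$,*
$$\max_{j,i}|(WA_c)_{ji}|=o(k^{-1/6}),\qquad \max_i\big|\mathbb E[\partial h^L/\partial\xi_i\mid c]\big|\to0.$$
*Then the two models, each with the unmodified network (2), are equivalent on $\mathcal S$.*

This includes $k\asymp d$ and $n\asymp d^2$.

## 4 Conclusion

For fully trained networks on generated data, Gaussian mixture universality holds in conditional form at every sublinear width, and it can fail at linear width. The results concern minimizers and Gibbs measures, not training algorithms. They require smooth activations in the trained network and Lipschitz losses. We do not know whether the bias adjustment in Theorem 1 can be removed for $L\ge3$.

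## References

- N. Arcozzi (1998). Riesz transforms on compact Lie groups, spheres and Gauss space. *Ark. Mat.* 36.
- S. Chatterjee (2009). Fluctuations of eigenvalues and second order Poincaré inequalities. *Probab. Theory Related Fields* 143.
- Y. Dandi, L. Stephan, F. Krzakala, B. Loureiro, L. Zdeborová (2023). Universality laws for Gaussian mixtures in generalized linear models. arXiv:2302.08933.
- Y. Dandi, F. Krzakala, B. Loureiro, L. Pesce, L. Stephan (2024). How two-layer neural networks learn, one (giant) step at a time. *JMLR* 25.
- O. Dragičević, A. Volberg (2006). Bellman functions and dimensionless estimates of Littlewood–Paley type. *J. Operator Theory* 56.
- R. Eldan (2018). Gaussian-width gradient complexity, reverse log-Sobolev inequalities and nonlinear large deviations. *GAFA* 28.
- A. Frieze, R. Kannan (1999). Quick approximation to matrices and applications. *Combinatorica* 19.
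- S. Goldt, B. Loureiro, G. Reeves, F. Krzakala, M. Mézard, L. Zdeborová (2022). The Gaussian equivalence of generative models for learning with shallow neural networks. arXiv:2006.14709.
- H. Hu, Y. M. Lu (2023). Universality laws for high-dimensional learning with random features. *IEEE Trans. Inf. Theory* 69.
- F. Koehler, Y. Sohn (2026). Universality and sharp thresholds for ellipsoid fitting. arXiv:2608.27372.
- S. Korada, A. Montanari (2011). Applications of the Lindeberg principle in communications and statistical learning. *IEEE Trans. Inf. Theory* 57.
- M. Ledoux, M. Talagrand (1991). *Probability in Banach Spaces.* Springer.
- X. Mai, Z. Liao (2025). The breakdown of Gaussian universality in classification of high-dimensional linear factor mixtures. *ICLR*.
- A. Maillard, E. Troiani, S. Martin, F. Krzakala, L. Zdeborová (2024). Bayes-optimal learning of an extensive-width neural network from quadratically many samples. *NeurIPS*.
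- D. Mikulincer (2020). A CLT in Stein's distance for generalized Wishart matrices and higher order tensors. arXiv:2002.10846.
- A. Montanari, B. Saeed (2022). Universality of empirical risk minimization. arXiv:2202.08832.
- I. Nourdin, G. Peccati (2012). *Normal Approximations with Malliavin Calculus.* Cambridge University Press.
- G. Pisier (1986). Probabilistic methods in the geometry of Banach spaces. *Lecture Notes in Math.* 1206.
- M. E. A. Seddik, C. Louart, M. Tamaazousti, R. Couillet (2020). Random matrix theory proves that deep learning representations of GAN-data behave as Gaussian mixtures. *ICML*.
- J. Tropp (2015). An introduction to matrix concentration inequalities. *Found. Trends Mach. Learn.* 8.
- G. Wen, H. Hu, Y. M. Lu, Z. Fan, T. Misiakiewicz (2025). When does Gaussian equivalence fail and how to fix it. arXiv:2512.03325.
- C. Yaakoubi, C. Louart, M. Tiomoko, Z. Liao (2026). Characterization of Gaussian universality breakdown in high-dimensional empirical risk minimization. arXiv:2604.03146.
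- T. Zhang, C. Louart, M. Tiomoko, Z. Liao (2026). An asymptotic one-sample surrogate for non-Gaussian ERM with general convex regularization. arXiv:2611.27754.

## A Proofs of Main Results

### A.1 Notation

We write $|\cdot|$ for the Euclidean norm, $|\cdot|_\infty$ for the largest absolute entry, $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $\circ$ for the entrywise product. For a random vector, $\|X\|_p=(\mathbb E|X|^p)^{1/p}$. A Jacobian $\nabla f$ has one row per output. Constants $C$ depend only on the fixed quantities, and on the number $m$ of networks when several are compared.

For a tensor $T$ with three indices, $|||T|||$ is the largest Frobenius norm obtained by contracting any one index with a unit vector. This is a norm. Applying a matrix $B$ to one index multiplies it by at most $\|B\|$.

Given the class, all our models have the form
$$h^1=\bar h^1+u,\qquad h^{l+1}=\bar h^{l+1}+W_{l+1}\big(\sigma(h^l)-\mathbb E\sigma(h^l)\big).\tag{6}$$
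Here the means $\bar h^l$ are bounded by $d^C$, and $u$ is a centered $C$-Lipschitz function of a standard Gaussian vector $y=(z,z')$, with $g=\mu+\Sigma^{1/2}z'$. Each $h^l$ is then $C$-Lipschitz in $y$. Gradients are taken in $y$ unless stated otherwise.

Put $D_l=\operatorname{diag}\sigma'(h^l)$, $J_{l,l}=I$, and for $l'>l$,
$$J_{l',l}=\frac{\partial h^{l'}}{\partial h^l}=W_{l'}D_{l'-1}\cdots W_{l+1}D_l,\qquad \Omega_{l',l}=J_{l',l+1}W_{l+1}.$$
These matrices have operator norm at most $C$. For a unit vector $v$,
$$\partial_vJ_{l',1}=\sum_{l<l'}\Omega_{l',l}\operatorname{diag}\big(\sigma''(h^l)\circ\partial_vh^l\big)J_{l,1}.$$
If $\alpha$ is a row of $J_{l',1}$ and $\omega_l$ is the same row of $\Omega_{l',l}$, this gives $\nabla\alpha=\sum_lJ_{l,1}^\top\operatorname{diag}(\sigma''(h^l)\circ\omega_l)\nabla h^l$. Hence, pointwise,
$$\|\partial_vJ_{l',1}\|_F\le C,\qquad\|\nabla\alpha\|_F\le C.\tag{7}$$

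### A.2 Known results

Let $P_s$ be the Ornstein–Uhlenbeck semigroup, acting entrywise. Thus $P_sf(y)=\mathbb E[f(y_s)\mid y]$, where $y_s$ is a standard Gaussian vector with correlation $e^{-s}$ to $y$, and $\nabla P_s=e^{-s}P_s\nabla$. Set
$$Q=\int_0^\infty(\pi s)^{-1/2}e^{-s}P_s\,ds,\qquad\text{so that}\qquad Q^2=\int_0^\infty e^{-s}P_s\,ds.$$
Both operators are averages of the $P_s$, so they contract $L^p$ for functions with values in any normed space. We use the following dimension-free facts, with $p\ge2$.

- **(G1)** $\operatorname{Var}f\le\mathbb E|\nabla f|^2$, and $\|f-\mathbb Ef\|_p\le C\sqrt p\,\|\nabla f\|_p$ (Pisier, 1986).
- **(G2)** By Hermite expansion, $\operatorname{Cov}(f,f')=\mathbb E[Q^2\nabla f\cdot\nabla f']$ and $\mathbb E|Qv|^2+\mathbb E\|\nabla Qv\|_F^2=\mathbb E|v|^2$. Also, $\mathbb E|f(y)-f(y_s)|^2$ and $\operatorname{Var}f-\operatorname{Var}P_sf$ lie in $[0,\,2s\,\mathbb E|\nabla f|^2]$.
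- **(G3)** Meyer's inequality: $\|f-\mathbb Ef\|_p\le Cp\,\|Q\nabla f\|_p$. This follows by duality from (G2) and the Riesz transform bound $\|Q\nabla f\|_{p'}\le Cp\|f\|_{p'}$, where $p'=p/(p-1)$ (Arcozzi, 1998; Dragičević and Volberg, 2006).
- **(G4)** Chevet's inequality: for a seminorm $\nu\le|\cdot|$ on $\mathbb R^d$, we have $\mathbb E\sup_{|a|=1}\nu(G^\top a)\le\mathbb E\nu(w)+\sqrt k$, where $w\sim\mathcal N(0,I_d)$.
- **(G5)** The dual Sudakov inequality: for a seminorm $N$ on $\mathbb R^{k\times d}$, a Frobenius ball of radius $\rho$ is covered by $\exp(C\rho^2(\mathbb EN(G))^2/\epsilon^2)$ closed $N$-balls of radius $\epsilon$. For (G4) and (G5), see Ledoux and Talagrand (1991, Chapter 3).
- **(G6)** If $d_1\times d_2$ matrices satisfy $\sum T_iT_i^\top\preceq I$ and $\sum T_i^\top T_i\preceq I$, then $\mathbb E\|\sum w_iT_i\|^2\le C\log(d_1+d_2)$ for independent standard Gaussians $w_i$ (Tropp, 2015, Chapter 4).

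### A.3 Construction of the centers

For $s\ge0$, let $X=P_s(\Psi_c-\mu_c)$ and define its Stein kernel
$$\tau_{c,s}=(Q^2\nabla X)(\nabla X)^\top.$$
Then $\|\tau_{c,s}\|\le R^2$. By (G2), $\mathbb E\tau_{c,s}=\operatorname{Cov}X$, and $\mathbb E[XF(X)]=\mathbb E[\tau_{c,s}\nabla F(X)]$ for Lipschitz $C^1$ functions $F$.

**Lemma 7.** *For $s>0$, we have $|||\nabla\tau_{c,s}|||\le C/\sqrt s$ pointwise.*

*Proof.* Gaussian integration by parts gives
$$\nabla^2X(z)=\frac{e^{-2s}}{\sqrt{1-e^{-2s}}}\;\mathbb E_w\Big[\nabla\Psi_c\big(e^{-s}z+\sqrt{1-e^{-2s}}\,w\big)\otimes w\Big].$$
Contracting either of the first two indices of the expectation with a unit vector gives a matrix $\mathbb E[Yw^\top]$ with $|Y|\le R$. By Bessel's inequality, its Frobenius norm is at most $R$. The tensor is symmetric in its last two indices, so $|||\nabla^2X|||\le R/\sqrt{2s}$. The same bound holds for $\nabla Q^2\nabla X=\int_0^\infty e^{-2t}P_t\nabla^2X\,dt$. Now apply the product rule. ∎

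**Lemma 8.** *Let $T\in\mathbb R^d\otimes\mathbb R^d\otimes\mathbb R^q$ satisfy $|||T|||\le1$. Then*
$$\mathbb E\sup_{V\in\mathbb R^{k\times d},\,\|V\|\le1}|||(G\otimes V\otimes I)T|||\le C(kd)^{1/4}.$$

*Proof.* Let $T_i\in\mathbb R^{d\times q}$ be the slices along the first index, and put $A(w)=\sum_iw_iT_i$. The hypothesis says that
$$\|A(w)\|_F\le|w|,\qquad\sum T_iT_i^\top\preceq I,\qquad\sum T_i^\top T_i\preceq I.$$
In particular $\sum\|T_i\|_F^2\le d$. For $A=A(w)$ with $w$ standard Gaussian, Wick's formula gives
$$\mathbb E\operatorname{tr}(AA^\top)^2=\operatorname{tr}\Big(\sum T_iT_i^\top\Big)^2+\operatorname{tr}\Big(\sum T_i^\top T_i\Big)^2+\sum_{i,j}\operatorname{tr}(T_iT_j^\top)^2\le3d.\tag{8}$$
Indeed, each of the first two terms is at most $d$, and the last is at most $\sum_{i,j}\|T_iT_j^\top\|_F^2$, which equals the second.

Contracting the first index with a unit vector $a$ gives $VA(G^\top a)$. The seminorm $\nu(w)=\sup_V\|VA(w)\|_F$ is at most $|w|$. Since $V$ has rank at most $k$, it is also at most $(k\operatorname{tr}(AA^\top)^2)^{1/4}$. By (G4) and (8), this contraction contributes at most $(3kd)^{1/4}+\sqrt k$.

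For the other two indices, let $A_j=A(G_j)$, where $G_j$ is the $j$th row of $G$. The squared Frobenius norms of these contractions are at most $\|\sum_jA_jA_j^\top\|$ and $\|\sum_jA_j^\top A_j\|$. By independence and (8),
$$\mathbb E\Big\|\sum_jA_jA_j^\top\Big\|\le k+\mathbb E\Big\|\sum_j\big(A_jA_j^\top-\mathbb EA_jA_j^\top\big)\Big\|_F\le k+\sqrt{3kd}.$$
The second sum obeys the same bound. Since $k\le Rd$, the lemma follows. ∎

Define
$$\delta_{c,s}(U,V)=\mathbb E\,|||\nabla(U\tau_{c,s}V^\top)|||,\tag{9}$$
$$N(U)=\sum_{c\in\mathcal C}\sum_{j\ge1}2^{-j}\sup_{V\in\mathbb R^{k\times d},\,\|V\|\le1}\delta_{c,1/j}(U,V).\tag{10}$$
Applying Lemmas 7 and 8 at each $z$ gives
$$\mathbb E\,N(G)\le C(kd)^{1/4}.\tag{11}$$

**Lemma 9 (Centers).** *Let $(k/d)^{1/4}\le\lambda\le1$, and let $N$ be any seminorm with $\mathbb EN(G)\le C\lambda\sqrt d$. On $\mathcal B$, or on any compact convex subset of it, there is a center map into the same set with at most $e^{C\lambda dk}$ values such that, for $\Delta=W-M(W)$ and all $c$,*
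$$N(\Delta)\le2\sqrt\lambda,\qquad\|\Delta\Sigma_cM^\top\|\le\sqrt\lambda,\qquad|\operatorname{diag}(\Delta\Sigma_cM^\top)|\le\sqrt\lambda.$$

*Proof.* Put $\epsilon=\sqrt\lambda$. Matrices in $\mathcal B$ have Frobenius norm at most $R\sqrt k$. By (G5), our set is a union of $e^{C\lambda dk}$ compact convex sets of $N$-diameter at most $2\epsilon$.

Fix a $1/4$-net of the unit sphere of $\mathbb R^k$ with at most $9^k$ points. A *test* is a pair $(c,A)$, where $A=ab^\top$ or $A=\operatorname{diag}a$ with $a,b$ in the net. There are at most $e^{Ck}$ tests, and $\|A\|_F=1$ for each.

Given $W$, start from the first covering set $\mathcal K$ that contains it. Let $M$ be the point of $\mathcal K$ of least Frobenius norm. If $\langle A,(W-M)\Sigma_cM^\top\rangle<\epsilon/2$ for every test, stop and set $M(W)=M$. The three required bounds then hold. Otherwise take the first violated test, replace $\mathcal K$ by
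$$\{W'\in\mathcal K:\langle A,(W'-M)\Sigma_cM^\top\rangle\ge\epsilon/2\},$$
and repeat. The new set is compact and convex, and it contains $W$.

Let $M'$ be its point of least norm. Since $\|AM\Sigma_c\|_F\le R^3$, we have $\|M'-M\|_F\ge\epsilon/(2R^3)$. Since $M$ has least norm in a convex set containing $M'$,
$$\|M'\|_F^2\ge\|M\|_F^2+\|M'-M\|_F^2.$$
The procedure therefore stops within $Ck/\lambda$ steps. Its output is determined by the initial set and the list of violated tests. So the number of outputs is at most $\exp(C\lambda dk+Ck^2/\lambda)\le e^{C\lambda dk}$. ∎

### A.4 Propagation through the layers

The next two lemmas concern a network of the form (6). Their constants do not depend on the widths.

**Lemma 10.** *Let $B$ be a product of a bounded number of factors, each of which is either some $D_l$ or a deterministic matrix of norm at most $C$. Then $\sum_j\|B_{ij}\|_p^2\le Cp^C$ for every row $i$ and every $p\ge2$.*

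*Proof.* We use induction on the number of random factors. The claim is clear if there are none. For each random factor, write $B=B'D_lB''$. Since $\sigma'(h^l)$ is $C$-Lipschitz, this factor contributes at most $C\big(\sum_a(B'_{ia}B''_{aj})^2\big)^{1/2}$ to $|\nabla B_{ij}|$. By (G1) and the Minkowski and Hölder inequalities,
$$\sum_j\|B_{ij}\|_p^2\le2\|\mathbb EB\|^2+Cp\sum_{\text{factors}}\ \sum_a\|B'_{ia}\|_{2p}^2\sum_j\|B''_{aj}\|_{2p}^2.$$
Apply the induction hypothesis to $B''$ and then to $B'$. ∎

Consequently, if $\omega$ is a row of some $\Omega_{l',l}$ and $\gamma$ is any random vector, then
$$\|\omega\circ\gamma\|_p\le Cp^C\max_j\|\gamma_j\|_{2p}.\tag{12}$$

For a random vector $\zeta=\zeta(y)$ indexed by the neurons of layer $l$, define
$$[\zeta]_p=|\mathbb E\zeta|_\infty+\max_\alpha\big\|Q\big((\nabla\zeta)^\top\alpha\big)\big\|_p,$$
where $\alpha$ ranges over the rows of all $J_{l',l}$ with $l'\ge l$.

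**Lemma 11 (Centered perturbations).** *Let $\zeta^1,\dots,\zeta^L$ be Lipschitz functions of $y$, and define*
$$\eta^1=\zeta^1,\qquad\eta^{l+1}=W_{l+1}\big(D_l\eta^l-\mathbb E[D_l\eta^l]\big)+\zeta^{l+1}.\tag{13}$$
*Then $\max_j\|\eta^L_j\|_p\le Cp^C\max_l[\zeta^l]_{2^Lp}$ for all $p\ge2$.*

*Proof.* We have $\mathbb E\eta^l=\mathbb E\zeta^l$. Differentiating (13) and iterating gives
$$\nabla\eta^{l'}=\sum_{l\le l'}J_{l',l}\nabla\zeta^l+\sum_{l<l'}\Omega_{l',l}\operatorname{diag}\big(\sigma''(h^l)\circ\eta^l\big)\nabla h^l.$$
Apply (G3) to each coordinate of $\eta^{l'}$, and use (12) for the second sum. This yields
$$\max_j\|\eta_j^{l'}\|_p\le Cp\max_l[\zeta^l]_p+Cp^C\max_{l<l'}\max_j\|\eta^l_j\|_{2p}.$$
Induction on $l'$ finishes the proof. ∎

Suppose $u$, the weights and the means in (6) vary linearly with a parameter $t$. Then $\eta^l=\partial_th^l$ solves (13) with
$$\zeta^1=\partial_t\bar h^1+\partial_tu,\qquad\zeta^{l+1}=\partial_t\bar h^{l+1}+(\partial_tW_{l+1})\big(\sigma(h^l)-\mathbb E\sigma(h^l)\big).\tag{14}$$

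### A.5 An invariance principle for deep networks

**Proposition 12.** *Fix $m$. For each $d$, take a class $c$, a matrix $M\in\mathcal B$, and $\theta_1,\dots,\theta_m\in\Theta$ with first layers $W^1,\dots,W^m$. Suppose that for all $a\le m$, all $V\in\{M,W^1,\dots,W^m\}$ and each fixed $j$,*
$$\|(W^a-M)\Sigma_cM^\top\|\to0,\qquad\delta_{c,1/j}(W^a-M,V)\to0.$$
*Then, given the class $c$, the Wasserstein-1 distance between the joint laws of the $m$ outputs in (2) and in (4), with center $M$, tends to zero.*

*Proof.* Stack the $m$ networks into one. Its first layer $W$ stacks the $W^a$, its center (still written $M$) stacks $m$ copies of $M$, and its later layers are block diagonal. Put $\Delta=W-M$ and drop the index $c$.

The two models are (6) with the same weights and means, and with
$$u=W(\Psi-\mu)\qquad\text{and}\qquad u=M(\Psi-\mu)+\Delta\Sigma^{1/2}z'.$$
By mollification, it suffices to compare $\mathbb E\varphi(h^L)$ uniformly over $C^2$ functions $\varphi$ whose first two derivatives are bounded by a constant. Fix $s=1/j$. Constants $C$ do not depend on $s$, whereas $C_s$ and $o(1)$ may.

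*Step 1: smoothing the generator.* In either model, replace $\Psi$ by $P_s\Psi$ along a linear path, keeping the means fixed. The only nonzero source in (14) is $\zeta^1=V(P_s\Psi-\Psi)$, with $V=W$ or $V=M$.

Let $\alpha$ be a row of some $J_{l,1}$, let $v$ be a vector field with $\|v\|_2=1$, and put $w=Qv$. Since $(y,y_s)$ is exchangeable,
$$\mathbb E[\alpha^\top\nabla\zeta^1w]=\mathbb E\big[e^{-s}\alpha(y_s)^\top V\nabla\Psi(y)\,w(y_s)-\alpha(y)^\top V\nabla\Psi(y)\,w(y)\big].$$
By (7) and (G2), the absolute value of this expression is at most
$$C\big(s+\|\alpha(y)-\alpha(y_s)\|_2+\|w(y)-w(y_s)\|_2\big)\le C\sqrt s.$$
As $Q$ is self-adjoint, $Q((\nabla\zeta^1)^\top\alpha)$ has $L^2$ norm at most $C\sqrt s$. It is also bounded by $C$ pointwise, so $[\zeta^1]_p\le Cs^{1/p}$. By Lemma 11, smoothing changes the output by at most $Cs^{1/2^{L+1}}$ in $L^2$.

*Step 2: the interpolation.* Let $X=P_s(\Psi-\mu)$. For $0\le t\le\pi/2$, put
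$$V_t=M+\cos t\,\Delta,\qquad u_t=V_tX(z)+\sin t\,\Delta\Sigma^{1/2}z'.$$
The endpoints are the two smoothed models. For $F$ with bounded first and second derivatives, the Stein identity for $X$ and Gaussian integration by parts in $z'$ give
$$\frac d{dt}\mathbb EF(u_t)=\mathbb E\langle\nabla_u^2F(u_t),\Gamma\rangle,\qquad\Gamma=\sin t\,\big(\cos t\,\Delta\Sigma\Delta^\top-\Delta\tau_sV_t^\top\big).\tag{15}$$
We have $\|\Gamma\|\le C$. By (G2), $\|\mathbb E\tau_s-\Sigma\|\le Cs$, so
$$\|\mathbb E\Gamma\|\le\|\Delta\Sigma M^\top\|+Cs=Cs+o(1).$$
The matrix $V_t$ is a convex combination of $M$ and $W$. Summing the hypothesis over blocks therefore gives $\mathbb E|||\nabla\Gamma|||=o(1)$. By Lemma 7, $|||\nabla\Gamma|||\le C_s$, so every fixed moment of $|||\nabla\Gamma|||$ is $o(1)$. These bounds, and those below, are uniform in $t$.

*Step 3: $\Gamma$ is small on the gradient of each neuron.* Let $\alpha$ be a row of some $J_{l,1}$. Put $\Gamma^\circ=\Gamma-\mathbb E\Gamma$ and $a=\Gamma^\circ\alpha$. Then $|a|\le C$, and (7) gives $\|\nabla a\|_F\le C_s$. By (G2),
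$$\mathbb E|a|^2=\sum_{i,j}\operatorname{Cov}(\Gamma_{ij},a_i\alpha_j)\le\mathbb E\Big[|||Q^2\nabla\Gamma|||\,\big(\|\nabla a\|_F|\alpha|+|a|\,\|\nabla\alpha\|_F\big)\Big]=o(1).$$
The same argument applies to $\Gamma^\top$. Since these vectors are bounded, we obtain for each fixed $p$, uniformly over the rows,
$$\|\Gamma\alpha\|_p+\|\Gamma^\top\alpha\|_p\le Cs+o(1).\tag{16}$$

*Step 4: propagation.* Regard $h^l$ as a function of $t$ and $u$. It depends explicitly on $t$ through the centering constants in (6). For any such function, set
$$\mathcal DF=\partial_tF+\langle\nabla_u^2F,\Gamma\rangle,$$
evaluated at $u_t$. By (15), $\frac d{dt}\mathbb EF=\mathbb E\,\mathcal DF$.

Let $\eta^l=\mathcal Dh^l$. Then $\eta^1=0$, and every $\eta^l$ is centered because the means $\bar h^l$ do not depend on $t$. Writing $\alpha_j$ for the rows of $J=J_{l,1}$, the chain rule gives
$$\mathcal D\sigma(h^l)=D_l\eta^l+\chi^l,\qquad\chi^l_j=\sigma''(h^l_j)\,\alpha_j^\top\Gamma\alpha_j.$$
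Thus $\eta^{l+1}$ equals $W_{l+1}(D_l\eta^l+\chi^l)$ plus a deterministic vector. Since it is centered, (13) holds with $\zeta^{l+1}=W_{l+1}(\chi^l-\mathbb E\chi^l)$.

To estimate $[\zeta^{l+1}]_p$, we bound $(\nabla\chi^l)^\top\omega$ for a row $\omega$ of some $\Omega_{l',l}$. For a unit vector $v$,
$$\begin{aligned}\omega\cdot\partial_v\chi^l={}&\sum_j\omega_j\sigma'''(h_j^l)\,(\partial_vh^l_j)\,\alpha_j^\top\Gamma\alpha_j+\sum_j\omega_j\sigma''(h_j^l)\,(\partial_v\alpha_j)^\top(\Gamma+\Gamma^\top)\alpha_j\\&+\big\langle J^\top\operatorname{diag}(\omega\circ\sigma''(h^l))J,\ \partial_v\Gamma\big\rangle.\end{aligned}$$
Put $\gamma_j=|\Gamma\alpha_j|+|\Gamma^\top\alpha_j|$. By Cauchy–Schwarz and (7),
$$|(\nabla\chi^l)^\top\omega|\le C|\omega\circ\gamma|+C\,|||\nabla\Gamma|||.$$
Now (12) and (16) give $[\zeta^{l+1}]_{2^{L+1}}\le Cs+o(1)$. By Lemma 11, $\max_j\|\eta^L_j\|_2\le Cs+o(1)$. The output dimension is fixed, so using (16) once more,
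$$\Big|\frac d{dt}\mathbb E\varphi(h^L)\Big|=\Big|\mathbb E\big[\nabla\varphi\cdot\eta^L+\langle\nabla^2\varphi,J_{L,1}\Gamma J_{L,1}^\top\rangle\big]\Big|\le Cs+o(1).$$
Integrate in $t$ and add the error from Step 1. Let $d\to\infty$, and then $s\to0$. ∎

### A.6 Proof of Theorems 1 and 3

**Proposition 13 (From outputs to learning).** *Consider two models, each of the form (2) or (4), under Assumptions 1–4. Let $\mathcal S$ be partitioned into $e^{o(n)}$ Borel cells on which the centers are constant. Suppose that for every fixed $m$, the Wasserstein-1 distance between the class-conditional joint laws of the outputs at $m$ parameters tends to zero, uniformly over $m$-tuples in a common cell. Then the models are equivalent on $\mathcal S$.*

*Proof.* Condition on the classes; all estimates are uniform in them. Put
$$Z_i(\theta)=\ell_{c_i}(h^L_i,\varepsilon_i)-\ell_{c_i}(\bar h^L_{c_i},0),$$
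where $h_i^L$ is the output on sample $i$, and define $Z'_i$ in the same way for the second model. By (G1), these variables have $L^p$ norm at most $C\sqrt p$. The subtracted terms are deterministic. By the case $m=1$, they agree in the two models up to a uniform $o(1)$. We absorb them into $r$ or $\pi$.

*Step 1: discretization.* Measure the distance between two parameters of one cell by the largest of the operator norms of the differences of their weights and the $|\cdot|_\infty$ norms of the differences of their class means, in both models. By volume bounds, $\mathcal S$ has a $2^{-j}$-net $\mathcal T_j$ that respects the cells and satisfies
$$\log|\mathcal T_j|\le Cdkj+Ck(j+\log d)+o(n)\le Cnj\qquad(j\ge1).$$
Let $\Pi_j\theta$ be the first point of $\mathcal T_j$ in the cell of $\theta$ within distance $2^{-j}$ of it.

Take $\theta,\theta'$ at distance $\epsilon\le1$, and interpolate their weights and means linearly in (6). The sources (14) satisfy $[\zeta^l]_p\le C\epsilon$. By Lemma 11,
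$$\|Z_i(\theta)-Z_i(\theta')\|_p\le C\min(\sqrt p,\,p^C\epsilon)\le Cp\,\epsilon^\vartheta$$
for a constant $\vartheta>0$. Hence $\mathbb E\exp\big(|Z_i(\theta)-Z_i(\theta')|/(C\epsilon^\vartheta)\big)\le2$.

There are at most $e^{Cnj}$ pairs $(\Pi_j\theta,\Pi_{j+1}\theta)$, and the samples are independent. So the expected maximum over these pairs of $\frac1n\sum_i|Z_i(\Pi_j\theta)-Z_i(\Pi_{j+1}\theta)|$ is at most $Cj2^{-\vartheta j}$. Summing over scales and using the continuity of (6),
$$\mathbb E\sup_{\theta\in\mathcal S}\frac1n\sum_i|Z_i(\theta)-Z_i(\Pi_j\theta)|\le Cj2^{-\vartheta j}.\tag{17}$$
The same bound holds for $Z'$.

*Step 2: comparison in one cell.* Fix $\beta$. For deterministic probability weights $w$ on a finite subset of one cell, let
$$\Phi=\log\sum_\theta w(\theta)\,e^{-\beta\sum_iZ_i(\theta)},$$
and define $\Phi'$ in the same way. We claim that $\mathbb E\Phi-\mathbb E\Phi'=o(n)$, uniformly in the cell and the weights.

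Replace $Z_i$ by $Z_i'$ one index at a time. The $i$th replacement changes the expectation by $\mathbb E\log Y'-\mathbb E\log Y$. Here $Y=\langle e^{-\beta Z_i}\rangle$ and $Y'=\langle e^{-\beta Z_i'}\rangle$, where $\langle\cdot\rangle$ is the Gibbs average built from the other samples. Condition on those samples.

Let $Y_A$ be obtained by clipping $Z_i$ to $[-A,A]$. Then
$$\mathbb E|\log Y-\log Y_A|\le\|Y-Y_A\|_2\,\big(\|1/Y\|_2+\|1/Y_A\|_2\big).$$
By Jensen's inequality and the sub-Gaussian bound, this tends to zero uniformly as $A\to\infty$. The same is true for $Y'$.

For fixed $A$, approximate the logarithm uniformly by a polynomial on $[e^{-\beta A},e^{\beta A}]$. The moment $\mathbb EY_A^m$ is an average, over $m$-tuples in the cell, of the expectation of a bounded Lipschitz function of $(Z_i(\theta_a))_{a\le m}$. By hypothesis, it differs from $\mathbb E(Y'_A)^m$ by a uniform $o(1)$. This proves the claim.

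*Step 3: all cells at once.* Let $\mathbb E_i$ denote expectation given the first $i$ samples. We can write $\Phi$ as $\log Y$ plus a term that does not depend on sample $i$. Its $i$th martingale difference is therefore $H_i=(\mathbb E_i-\mathbb E_{i-1})\log Y$. By Jensen's inequality,
$$\mathbb E_{i-1}e^{|H_i|}\le\big(\mathbb E_{i-1}[Y+1/Y]\big)^2\le C_\beta.$$
It follows that $\mathbb Ee^{\lambda(\Phi-\mathbb E\Phi)}\le e^{C_\beta n\lambda^2}$ for $|\lambda|\le1$. With one choice of weights for each cell, and $0<\lambda\le1$,
$$\mathbb E\max_{\text{cells}}|\Phi-\mathbb E\Phi|\le o(n)/\lambda+C_\beta n\lambda.$$
The same holds for $\Phi'$. Together with Step 2, this gives
$$\mathbb E\max_{\text{cells}}|\Phi-\Phi'|=o(n).\tag{18}$$

*Step 4: conclusion.* A partition function on $\mathcal T_j$ with deterministic weights is a positive combination of the quantities $e^\Phi$, with the same coefficients in both models. By (18), the logarithms of the two partition functions differ by $o(n)$ in $L^1$.

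For (c), use the weights given by the image of $\pi$ under $\Pi_j$, and apply (17). Let $d\to\infty$ and then $j\to\infty$.

For (b), put $r_j(\theta')=\inf\{r(\theta):\Pi_j\theta=\theta'\}$ and use the weights $e^{-\beta nr_j}$. The resulting free energy is within $Cj/\beta$ of $\min_{\mathcal T_j}\big(r_j+\frac1n\sum_iZ_i\big)$. By (17), this minimum is within $Cj2^{-\vartheta j}$ of the original infimum in $L^1$. Let $d\to\infty$, then $\beta\to\infty$, then $j\to\infty$. ∎

**Proof of Theorem 1.** By (11), Lemma 9 applies to the seminorm (10) with $\lambda=(k/d)^{1/4}$. This gives the number of centers and (5). For $V\in\mathcal B$,
$$\delta_{c,1/j}(W-M(W),V)\le R\,2^{j+1}\sqrt\lambda\to0.$$
So Proposition 12 applies to every sequence of $m$-tuples lying in a common cell, and hence uniformly over such tuples. Proposition 13 completes the proof. ∎

**Proof of Theorem 3.** There is one cell and $M=0$. By Propositions 12 and 13, it suffices to show that $\delta_{c,s}(W,W')\to0$ uniformly over first layers $W,W'$ occurring in $\mathcal S$, for each $s=1/j$. In case 1 this follows from (10), and the stated bound on $N$ is (11).

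In case 2, $\tau_{c,s}=A_c\operatorname{diag}(t_i(z_i))A_c^\top$, where $|t_i'|\le C_s$ by Lemma 7 in dimension one. Let $U_i$ and $V_i$ be the columns of $U=WA_c$ and $V=W'A_c$. Then
$$\nabla(W\tau_{c,s}W'^\top)=\sum_it_i'\;U_i\otimes V_i\otimes e_i.$$
Contracting the first index with a unit vector $a$ gives squared Frobenius norm $\sum_it_i'^2(a\cdot U_i)^2|V_i|^2\le C_s\max_i|V_i|^2$. The second index is treated symmetrically. Contracting the third with $v$ gives $\|U\operatorname{diag}(t'\circ v)V^\top\|_F\le C_s\max_i|U_i|$. All three bounds tend to zero. ∎

### A.7 Proof of Theorem 4

For $L=2$, we have $\tilde b_{2,c}-b_2=W_2\,\mathbb E[\sigma(h^1)-\sigma(\tilde h^1)\mid c]$. Since the loss is Lipschitz, it suffices to make this vector uniformly $o(1)$.

*Part 1.* Fix a class, center $\Psi$, and write $\tau=\tau_{c,0}$. Let $\mathcal H$ be the Hilbert space of centered functions $f(z)$ with norm $\|\nabla f\|_2$, which dominates $\|f\|_2$. Define
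$$T(a,v,f)=\mathbb E[f\,a^\top\tau v],\qquad\nu_c(a)=\sup_{|v|\le1,\ \|f\|_{\mathcal H}\le1}T(a,v,f).$$
Contracting $T$ with a unit vector $v$ gives Hilbert–Schmidt norm at most $\|\tau v\|_2\le R^2$. For a unit element $f$ of $\mathcal H$, (G2) gives
$$\mathbb E[f\tau]=\mathbb E[f\,\Psi\Psi^\top]-\mathbb E\big[\big((Q^2\nabla\Psi)\nabla f\big)\Psi^\top\big].$$
The first matrix has Frobenius norm at most $2R^2$, because $\operatorname{Var}(\Psi^\top A\Psi)\le4R^4\|A\|_F^2$ by (G1). The second has Frobenius norm at most $R^2$, because $\|\mathbb E[Y\Psi^\top]\|_F\le\|\Sigma\|^{1/2}\|Y\|_2$ for any random vector $Y$.

The form $T$ involves a subspace of $\mathcal H$ of dimension at most $d^2$. So (G6) gives $\mathbb E\nu_c(w)^2\le C\log d$ for standard Gaussian $w$. For a matrix $\Delta$ with rows $\Delta_j$, put
$$N'(\Delta)=N(\Delta)+\sum_c\Big(\sum_j\nu_c(\Delta_j)^2\Big)^{1/2}.$$
Then $\mathbb EN'(G)\le C\lambda\sqrt d$, with $\lambda=(k/d)^{1/4}+(k\log d/d)^{1/2}\to0$.

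Identity (15) also holds for $s=0$. Apply it to the $j$th neuron, for which
$$\Gamma_{jj}=-\sin t\,\big(\Delta_j^\top(\tau-\Sigma)(V_t)_j+\Delta_j^\top\Sigma M_j\big).$$
The factor $\sigma''$ that multiplies $\Gamma_{jj}$ is bounded, and its average over $z'$ is $C$-Lipschitz in $z$. Therefore
$$\big|\mathbb E[\sigma(h_j^1)-\sigma(\tilde h_j^1)\mid c]\big|\le C\nu_c(\Delta_j)+C|\Delta_j^\top\Sigma_cM_j|.$$
Summing the squares over $j$ gives
$$|\tilde b_{2,c}-b_2|\le CN'(\Delta)+C|\operatorname{diag}(\Delta\Sigma_cM^\top)|.$$
This is $o(1)$ if the centers are obtained by applying Lemma 9 to $N'$. It is also $o(1)$ if $M=0$ and $N'(W)\to0$. Since $N'\ge N$, the proofs of Theorems 1 and 3 apply in these two cases.

*Part 2.* The columns of $WA_c$ have norm $o(1)$, so Theorem 3 applies. Lindeberg's replacement argument for neuron $j$ bounds the difference of its two means by $C\sum_i|(WA_c)_{ji}|^3=o(k^{-1/2})$. Hence $|\tilde b_{2,c}-b_2|=o(1)$. ∎

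### A.8 Proof of Theorem 5

Let $\Psi(z)$ be twice the projection of $z\in\mathbb R^d$ onto the ball of radius $\sqrt d/2$. This map is $2$-Lipschitz, and it equals $\sqrt d\,z/|z|$ with probability tending to one. Its law is rotation invariant, with mean zero and $\Sigma=(1-o(1))I$. All unit projections have the same law, which converges to $\mathcal N(0,1)$.

Let $W$ have orthonormal rows, and take the network $f(u)=k^{-1/2}\sum_j\cos u_j$. All centered outputs below are uniformly sub-Gaussian, so convergence in law implies convergence of moments.

*The true model.* By rotation invariance, $Wx$ has the law of the first $k$ coordinates of $x$. We have
$$\frac{\sqrt d}{|z|}-1=-\frac{|z|^2-d}{2d}+O_P(1/d),\qquad\mathbb E[z_1\sin z_1]=e^{-1/2}.$$
By a Taylor expansion, $f(Wx)-\sqrt k\,e^{-1/2}$ has the law of
$$\frac1{\sqrt k}\sum_{j\le k}\big(\cos z_j-e^{-1/2}\big)+e^{-1/2}\sqrt k\;\frac{|z|^2-d}{2d}+o_P(1).$$
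Put $v_0=\operatorname{Var}\cos z_1$. Since $\operatorname{Cov}(\cos z_1,z_1^2)=-e^{-1/2}$, the centered output converges in law to
$$\mathcal N\big(0,\ v_0-\kappa/(2e)\big).\tag{19}$$

*The conditional model.* Take a center map as in the statement. For a uniformly random $W$ with orthonormal rows and a fixed $M\in\mathcal B$, concentration on the special orthogonal group shows that $\langle W,M\rangle$ is centered and sub-Gaussian, with variance proxy $C\|M\|_F^2/d\le Ck/d$. Its expected maximum over $e^{o(dk)}$ centers is therefore $o(k)$. So some $W$ with orthonormal rows satisfies $\langle W,M(W)\rangle\le o(k)$. Taking the trace in (5) gives $\|M\|_F^2=o(k)$ for $M=M(W)$.

Let $\tilde u=Wg+M(x-g)$. By (G1),
$$\operatorname{Var}\big(f(\tilde u)-f(Wg)\big)\le\frac Ck\Big(\mathbb E|\sin\tilde u-\sin Wg|^2+\mathbb E|M^\top\sin Wg|^2\Big)\le\frac{C\|M\|_F^2}k\to0.$$
Here we used that the coordinates of $\sin Wg$ are independent and centered. The centered output of (4) thus converges in law to $\mathcal N(0,v_0)$.

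Choose the output bias so that the true output is centered. The output of (4) is then centered as well. At this parameter, the two test errors tend to
$$\sqrt{2(v_0-\kappa/(2e))/\pi}\qquad\text{and}\qquad\sqrt{2v_0/\pi}.$$
So (a) fails. So do (b) and (c), with $r$ or $\pi$ concentrated on this parameter. ∎

**Remark.** For any $k\to\infty$ with $k\le d$, use this generator in dimension $k$ for the first $k$ coordinates, and independent standard Gaussians for the others. The one-dimensional CLT holds uniformly over all directions. Yet if $W$ selects the first $k$ coordinates, (19) holds with $\kappa=1$. Equivalence with $M\equiv0$ therefore fails.

### A.9 Proof of Theorem 6

We verify the hypothesis of Proposition 13 with a single cell. Fix a class and $m$ parameters. Each output coordinate has the form
$$f(\xi)=\sum_ja_j\,\sigma\big(b_j+(U\xi)_j\big)+\text{const},\qquad U=WA_c,\quad|a|\le R.$$
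Let $\delta$ bound the entries of $U$, so that $\delta^3\sqrt k\to0$, and let $U_i$ be the columns of $U$. Summing over the output coordinates of the $m$ networks, put
$$B_i=\sum_f\Big(|\mathbb E\partial_if(\xi)|+|a\circ U_i|+\sum_j|a_j|U_{ji}^2+\delta^3|U_i|\Big).$$
The hypotheses give $\max_iB_i\to0$. Moreover, $\sum_iB_i^2\le C$. For the four terms this follows respectively from $|\nabla f|\le C$, the bounded row norms of $U$, Schur's test for the matrix $(U_{ji}^2)$, and $\|U\|_F^2\le Ck$.

Consider a hybrid vector, each of whose independent coordinates is taken from one of the two models. Since four moments match, Lindeberg's argument for a single neuron shows that $\mathbb E\sigma'(b_j+(U\xi)_j)$ differs from its value in the first model by at most $C\sum_i|U_{ji}|^5\le C\delta^3$. So $\mathbb E\partial_if$ changes by at most $C\delta^3|U_i|$.

The function $\partial_if$ is $C|a\circ U_i|$-Lipschitz, and $|\partial_i^2f|\le CB_i$. Fix the $i$th coordinate of the hybrid at a value $t$. These facts and (G1) give
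$$\|\partial_if\|_5\le C(1+|t|)B_i.$$
For the higher derivatives we have the deterministic bounds
$$|\partial_i^pf|\le C\delta^{p-2}B_i\quad(p=2,3,4),\qquad\sum_i\sup|\partial_i^5f|\le C\delta^3\sqrt k.$$

Let $\varphi$ be a function of the outputs with bounded derivatives of orders one to five. Expand $\partial_i^5\varphi$ by the chain rule, and group the terms according to whether they contain one, two, or at least three derivatives of outputs. This gives
$$\mathbb E|\partial_i^5\varphi|\le C(1+|t|)^5\Big(\sum_f\sup|\partial_i^5f|+\delta B_i^2+B_i^3\Big).$$
Now replace the coordinates one at a time, using a Taylor expansion to order four at $t=0$. The polynomial terms cancel because the moments match. The coordinates are uniformly sub-Gaussian, so the total error is at most
$$C\big(\delta^3\sqrt k+\delta+\max_iB_i\big)\to0.$$
Mollification extends this to Lipschitz $\varphi$, and Proposition 13 completes the proof. ∎
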